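\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Thorin Property and Bell Shape of Free Stable Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which positive free stable laws are generalized gamma convolutions (GGC), and apply the answer to two-sided free stable laws. Let $X_\alpha$ be a positive free stable variable of index $\alpha\in(0,1)$, with support $[b,\infty)$.
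\begin{enumerate}
\item We prove that $X_\alpha$ is a GGC if and only if $\alpha\le 4/5$, and that the same holds for the Kanter variable. This proves a conjecture of Hasebe-Simon-Wang \cite{HSW}, who treated $\alpha\le 3/4$, and shows that their conjectured range is optimal.
\item We prove that $X_\alpha-b$ is a mixture of gamma laws of shape $3/2$ if and only if $\alpha\le 4/5$. This was predicted in \cite{HSW} to hold for all $\alpha$.
\item All free stable laws of index $\alpha\le4/5$ belong to the extended Thorin class. For $4/5<\alpha<1$, the asymmetry parameters with this property form a proper closed subinterval of $[0,1]$ containing $[1/3,2/3]$.
\item As an application, the symmetric free stable density is bell-shaped if and only if $\alpha\le1$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Free stable laws are the limits of normalized sums of freely independent, identically distributed variables \cite{BV,BP}. They are infinitely divisible for the free convolution by construction. Many of them are also infinitely divisible for the classical convolution, and one may ask how much of the finer structure of classical stable laws they share. We consider two such properties. The \emph{Thorin property} says that a law is a limit of sums of independent multiples of gamma variables. The \emph{bell shape} says that the $n$-th derivative of its density changes sign exactly $n$ times, for every $n$.

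\subsection{Free stable laws as classical distributions}
Bercovici-Voiculescu \cite{BV} classify the free stable laws. For an index $\alpha\neq1$ they form, up to affine maps, a family $X_{\alpha,\rho}$, where $\rho$ is the mass of the positive half-line. When $\alpha<1$, the variable $X_\alpha:=X_{\alpha,1}$ is positive. Biane \cite[Appendix]{BP} proves that the densities are unimodal. Haagerup-M\"oller \cite{HM} and Hasebe-Kuznetsov \cite{HK} compute their Mellin transforms. It follows that $X_\alpha$ is the product of a Pareto variable and the variable $K_\alpha$ introduced by Kanter \cite{Ka} in the study of classical stable laws. Hasebe-Simon-Wang \cite{HSW} use this factorization to prove that all free stable laws of index $\alpha\le1$ are classically infinitely divisible.

\subsection{The Thorin property and the shape of the densities}
A positive law with the Thorin property is called a generalized gamma convolution (GGC). The corresponding class on $\bR$ is the extended Thorin class, denoted by $\cT$.

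Hasebe-Simon-Wang prove that for $\alpha\le3/4$ the variables $K_\alpha$ and $X_\alpha$ are GGC, and the two-sided laws are in $\cT$ and have bell-shaped densities \cite[Theorems 2 and 4]{HSW}. They also show that $X_\alpha$ is not a GGC when $\alpha$ is sufficiently close to $1$. The value $4/5$ arises in their analysis of the Kanter variable, as the index beyond which its GGC property fails. They leave the following problems open.
\begin{itemize}
\item They conjecture that $K_\alpha$ is a GGC up to $\alpha=4/5$, so that $X_{\alpha,\rho}\in\cT$ for all $\rho$ at least in this range. The exact range for $X_\alpha$ is not identified.
\item They predict that $X_\alpha$, translated to have support $[0,\infty)$, is a mixture of gamma laws of shape $3/2$ for every $\alpha\in(0,1)$ \cite[Remark 2(b)]{HSW}.
\item They ask for the shape of the densities when $\alpha>1$. Their results also do not cover the two-sided densities with $3/4<\alpha<1$.
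\end{itemize}

\subsection{Summary of results}
A \emph{$\Gamma_\tau$-mixture} is the product of a gamma variable of shape $\tau$ and an independent positive variable. Equivalently, its density is $x^{\tau-1}h(x)$ with $h$ completely monotone. Both $K_\alpha$ and $X_\alpha$ have support $[b,\infty)$, where $b=\alpha(1-\alpha)^{(1-\alpha)/\alpha}$.

\begin{theorem}\label{thm:main}
For $\alpha\in(0,1)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\alpha\le 4/5$.
\item[(ii)] $K_\alpha$ is a GGC.
\item[(iii)] $X_\alpha$ is a GGC.
\item[(iv)] $K_\alpha-b$ is a $\Gamma_{1/2}$-mixture.
\item[(v)] $X_\alpha-b$ is a $\Gamma_{3/2}$-mixture.
\end{itemize}
\end{theorem}

The threshold has a geometric meaning. Let $p=\alpha/(1-\alpha)$. The densities are expressed by the roots $\sigma$ of the equation $\sigma^{1/p}(1-\sigma)=x$. Besides the edge $x=b$, these roots have a branch point at $x=be^{2\pi i/p}$. If $p>4$, this point lies in the right half-plane, which rules out (iv) and (v). If $3<p\le4$, its contribution to the Laplace transform is bounded. We identify this contribution with a value of the Laplace transform of $K_\alpha$ itself, and this gives enough control to prove (ii).

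\begin{theorem}\label{thm:two-sided}
Let $\alpha\in(0,2]\setminus\{1\}$.
\begin{itemize}
\item[(a)] If $\alpha\le4/5$, then $X_{\alpha,\rho}\in\cT$ for all $\rho\in[0,1]$.
\item[(b)] If $4/5<\alpha<1$, there exists $\rho_*=\rho_*(\alpha)\in[2/3,1)$ such that $X_{\alpha,\rho}\in\cT$ if and only if $1-\rho_*\le\rho\le\rho_*$.
\item[(c)] If $\alpha>1$, then $X_{\alpha,\rho}\notin\cT$ for every admissible $\rho$.
\end{itemize}
\end{theorem}

For $\alpha=1$, only the Cauchy laws are in $\cT$ \cite{HSW}.

\subsection{Similar results for classical stable laws}
Every classical stable law is in $\cT$, as one sees from its L\'evy measure. Kwa\'snicki \cite{Kw} proves that smooth densities in $\cT$ are bell-shaped, and Kwa\'snicki-Simon \cite{KS} characterize all bell-shaped functions. In the classical setting a threshold appears for a stronger property: Bosch-Simon \cite{BS} prove Bondesson's conjecture that the positive stable density is hyperbolically completely monotone exactly when $\alpha\le1/2$.

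\subsection{Applications}
Combining our results with \cite{Kw,KS}, we obtain the following statements on the density $f_{\alpha,\rho}$ of $X_{\alpha,\rho}$.

\begin{corollary}\label{cor:bell}
\begin{itemize}
\item[(a)] The density $f_{\alpha,\rho}$ is bell-shaped if $\alpha\le4/5$ and $0<\rho<1$, and also if $\alpha<1$ and $1/3\le\rho\le2/3$.
\item[(b)] It is never bell-shaped if $\alpha>1$.
\item[(c)] It is not bell-shaped if $\rho=(1-\alpha)/2$ and $\alpha<1$ is sufficiently close to $1$.
\end{itemize}
In particular, the symmetric free stable density is bell-shaped if and only if $\alpha\le1$.
\end{corollary}

\begin{remark}
We do not compute $\rho_*(\alpha)$. For $4/5<\alpha<1$ we also do not determine the full set of $\rho$ for which the density is bell-shaped.
\end{remark}

\subsection{Overview of the paper}
Section \ref{sec:prelim} collects definitions and the known results that we use. In Section \ref{sec:edge} we continue the densities across the edge of the support and prove that $\alpha\le4/5$ is necessary. In Section \ref{sec:GGC} we prove that it is sufficient. Section \ref{sec:two-sided} treats the two-sided laws. An elementary estimate needed in Section \ref{sec:GGC} is proved in Appendix \ref{app:nu}.

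\section{Free Stable Laws and the Thorin Class}\label{sec:prelim}
We follow the conventions of \cite{HSW}. Products of random variables are products of classically independent variables, and $U$ is uniform on $(0,1)$.

\subsection{Definition}
The law of $X_{\alpha,\rho}$ is the one with Voiculescu transform $-e^{i\pi\alpha\rho}z^{1-\alpha}$. Here $\rho\in[0,1]$ if $\alpha\le1$, and $\rho\in[1-1/\alpha,1/\alpha]$ if $1<\alpha\le2$. Put
\[
\beta=1-\alpha,\qquad W_c(\zeta)=\sum_{n\ge0}\frac{(-\zeta)^n}{n!\,\Gamma(c-n\beta)} .
\]
The function $W_c$ is entire. By \cite[Theorem 1.8]{HK} (see also \cite[Lemma 1]{HSW}),
\begin{equation}\label{eqn:char}
\bE\, e^{itX_{\alpha,\rho}}=W_2\big(t^\alpha e^{i\pi\alpha(1/2-\rho)}\big),\qquad t>0.
\end{equation}

\subsection{The Kanter variable}
For $\alpha\in(0,1)$, put
\[
p=\frac{\alpha}{\beta},\qquad b=\alpha\beta^{1/p},\qquad
a(u)=\frac{\sin(\pi\alpha u)\,\sin^{1/p}(\pi\beta u)}{\sin^{1/\alpha}(\pi u)}\quad(0<u<1).
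\]
Note that $\alpha\le4/5$ if and only if $p\le4$. The Kanter variable is $K=K_\alpha=a(U)$. We write $X=X_\alpha$, and denote densities by $f_K,f_X$ and Laplace transforms by $L_K,L_X$. The following facts can be found in \cite[Section 2]{HSW}.
\begin{itemize}
\item[(K1)] $\bE K^{-s}=\dfrac{\Gamma(1+s/\alpha)}{\Gamma(1+s)\Gamma(1+s/p)}$ for $s\ge0$.
\item[(K2)] In law, $X=U^{-1/p}K$ and $X_{\alpha,\rho}=X_{1,\rho}X$. For $0<\rho<1$, $X_{1,\rho}$ is a shifted Cauchy variable.
\item[(K3)] The functions $f_K(b+x)$ and $f_X(b+x)/x$ are completely monotone on $(0,\infty)$. The first assertion is due to Jedidi-Simon \cite{JS}.
\item[(K4)] $L_K(\lambda)=W_1(\lambda^\alpha)$ and $L_X(\lambda)=W_2(\lambda^\alpha)$.
\end{itemize}
We use (K4) to extend both transforms to $|\arg\lambda|\le\pi$. The product formula for the sine gives
\[
\log\frac{a(u)}{b}=\sum_{k\ge1}\Big(\sum_{j\ge1}j^{-2k}\Big)\frac{1-\alpha^{2k+1}-\beta^{2k+1}}{k\alpha}\,u^{2k}.
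\]
All coefficients are positive. Hence $a'>0$ on $(0,1)$, and the first term gives
\begin{equation}\label{eqn:a-lower}
a(u)-b\ge \tfrac12\pi^2\beta b\,u^2 .
\end{equation}

\subsection{Generalized gamma convolutions}
A \emph{Stieltjes function} is a function $c+\int_{[0,\infty)}(\lambda+s)^{-1}\mu(ds)$, where $c\ge0$ and $\mu$ is a positive measure. A positive variable with Laplace transform $L$ is a GGC if $-L'/L$ is a Stieltjes function. In that case $c$ is the left end of its support, and $\mu$ is called its Thorin measure. We use the following standard results.
\begin{itemize}
\item[(T1)] A function which is positive on $(0,\infty)$ is a Stieltjes function if and only if it extends holomorphically to $\bC\setminus(-\infty,0]$ with nonnegative imaginary part in the lower half-plane \cite[Chapter 7]{SSV}.
\item[(T2)] A nonzero Stieltjes function $S$ has no zeros in $\bC\setminus(-\infty,0]$, and
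\[
-\frac{S'(\lambda)}{S(\lambda)}=\int_0^\infty\frac{\eta(t)\,dt}{(\lambda+t)^2},\qquad \eta(t)=\frac1\pi\arg S(-t-i0)\in[0,1]
\]
\cite[Chapters 6 and 7]{SSV}.
\item[(T3)] A GGC with $c=0$ whose Thorin measure has finite mass $\tau$ is a $\Gamma_\tau$-mixture \cite[Theorem 4.1.1]{Bo92}. When $c=0$, the mass, finite or not, equals $\lim_{\lambda\to\infty}-\log L(\lambda)/\log\lambda$.
\item[(T4)] The Pareto variable $U^{-1/p}$ is a GGC \cite{Bo92}, and the product of two independent GGC variables is a GGC \cite{Bo15}.
\end{itemize}
A real variable is in $\cT$ \cite[Chapter 7]{Bo92} if its characteristic function is $e^{\kappa(it)}$, where
\begin{equation}\label{eqn:Thorin}
\kappa(w)=c_1w+c_2w^2-\int_{\bR\setminus\{0\}}\Big(\log\big(1-\frac ws\big)+\frac{ws}{1+s^2}\Big)\mu(ds).
\end{equation}
Here $c_1\in\bR$, $c_2\ge0$, and $\mu$ is a positive measure integrating $\log(1+s^{-2})$. This class contains every GGC. The function \eqref{eqn:Thorin} is holomorphic in the upper half-plane, and $\Im\kappa'\ge0$ there.

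\subsection{Bell-shaped densities}
A smooth density on $\bR$ is \emph{bell-shaped} if it tends to zero at $\pm\infty$ and its $n$-th derivative changes sign exactly $n$ times, for every $n$. A law is \emph{weakly bell-shaped} if its convolution with every Gaussian density is bell-shaped. This property passes to weak limits, because the number of sign changes cannot increase under pointwise convergence.
\begin{itemize}
\item[(B1)] A smooth density in $\cT$ is bell-shaped, and a bell-shaped density is weakly bell-shaped \cite{Kw}.
\item[(B2)] A weakly bell-shaped law is infinitely divisible, and its characteristic function extends from $t>0$ to a zero-free holomorphic function on $\Re t>0$. Its L\'evy density at $\pm y$, $y>0$, is $\int_0^\infty e^{-ys}\varphi_\pm(s)\,ds$, where $\varphi_\pm\ge0$ and, up to null sets, $\varphi_\pm-k$ changes sign at most once for each integer $k$ \cite{KS}.
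\end{itemize}

\section{Continuation of the Densities across the Edge}\label{sec:edge}
In this section $\alpha\in(0,1)$ is arbitrary.

\subsection{The trinomial equation}
Consider the equation
\begin{equation}\label{eqn:curve}
\sigma^{1/p}(1-\sigma)=x .
\end{equation}
On $(0,1)$ the left side has a single critical point $\sigma=\beta$. It is a nondegenerate maximum with value $b$. For $0<x<b$ there are therefore two roots $\sigma_1<\beta<\sigma_2$ in $(0,1)$. For $x=a(u)>b$, there is a pair of conjugate roots $\sigma,\bar\sigma$, where
\[
\sigma=e^{i\pi\alpha u}\frac{\sin\pi\beta u}{\sin\pi u},\qquad 1-\sigma=e^{-i\pi\beta u}\frac{\sin\pi\alpha u}{\sin\pi u}.
\]

\begin{proposition}\label{pro:continuation}
There are real analytic functions $h_K,h_X$ on $(0,\infty)$, positive at $b$, such that
\[
f_K(x)=(x-b)^{-1/2}h_K(x),\qquad f_X(x)=(x-b)^{1/2}h_X(x)\qquad (x>b).
\]
They satisfy
\begin{equation}\label{eqn:hK-hX}
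p\,h_K=(x-b)\big((p+1)h_X+xh_X'\big)+\tfrac12xh_X ,
\end{equation}
and for $0<x<b$ we have
\begin{equation}\label{eqn:h-formula}
\frac{2\pi x\,h_K(x)}{\sqrt{b-x}}=\frac1\beta+\bE\frac{x}{K-x}+p\,\bE\frac{x^p}{K^p-x^p}.
\end{equation}
\end{proposition}

\begin{proof}
Since the critical point is nondegenerate, the logarithms of the two roots near $\sigma=\beta$ have the form $B_0(x)\pm\sqrt{b-x}\,B(x)$. Here $B_0$ and $B$ are real analytic near $b$, and $B(b)>0$. The formulas
\[
2\sqrt{b-x}\,B(x)=\log\frac{\sigma_2}{\sigma_1}\quad(x<b),\qquad \sqrt{x-b}\,B(x)=\pi\alpha\,a^{-1}(x)\quad(x>b)
\]
extend $B$ to a real analytic function on $(0,\infty)$. The inverse function $a^{-1}$ is the distribution function of $K$. So we may take $h_K=\big(B/2+(x-b)B'\big)/(\pi\alpha)$, and then
\begin{equation}\label{eqn:h-roots}
\frac{2\pi\alpha\,h_K(x)}{\sqrt{b-x}}=\frac{d}{dx}\log\frac{\sigma_1}{\sigma_2}\qquad(0<x<b).
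\end{equation}
By (K2), $f_X(x)=px^{-p-1}\int_b^xy^pf_K(y)\,dy$. So we may take
\[
h_X(x)=px^{-p-1}\int_0^1t^{-1/2}\big(b+t(x-b)\big)^p\,h_K\big(b+t(x-b)\big)\,dt .
\]
The relation $pf_K=(p+1)f_X+xf_X'$ gives \eqref{eqn:hK-hX}.

It remains to evaluate \eqref{eqn:h-roots}. For $q>0$, the solution $v$ near $0$ of $1-e^v=\xi e^{-qv}$ is
\begin{equation}\label{eqn:Lagrange}
v=-\sum_{n\ge1}\frac{\Gamma(n+nq)}{n!\,\Gamma(1+nq)}\,\xi^n .
\end{equation}
This classical Lagrange series is the one-term case of the solution of exponential polynomial equations in \cite[Section 4.4]{FLT}. We apply it with $(e^v,\xi,q)=(\sigma_2,x,1/p)$ and with $(e^v,\xi,q)=(1-\sigma_1,x^p,p)$. Using (K1) and $\log\sigma_1=p\log x-p\log(1-\sigma_1)$, we obtain for small $x$
\[
x\frac{d}{dx}\log\sigma_2=-\alpha\sum_{n\ge1}x^n\,\bE K^{-n},\qquad
x\frac{d}{dx}\log\sigma_1=p+p\alpha\sum_{n\ge1}x^{np}\,\bE K^{-np}.
\]
This proves \eqref{eqn:h-formula} for small $x$. Both sides are real analytic on $(0,b)$, so it holds on the whole interval.
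\end{proof}

\begin{example}
For $\alpha=1/2$ we have $p=1$, $b=1/4$ and $h_K(x)=1/(2\pi x)$. Both sides of \eqref{eqn:h-formula} equal $2/\sqrt{1-4x}$.
\end{example}

\subsection{The second branch point}

\begin{proposition}\label{pro:necessary}
If $\alpha>4/5$, then neither $h_K(b+x)$ nor $h_X(b+x)$ is completely monotone on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $h$ be $h_K$ or $h_X$, and suppose that $h(b+x)$ is the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wi}, the abscissa of convergence of such a transform, if finite, is a singular point. Since $h$ is real analytic on $(0,\infty)$, the abscissa is at most $-b$. So $h$ extends holomorphically to $\Re x>0$. By \eqref{eqn:hK-hX}, in either case $h_K$ does too.

Equation \eqref{eqn:h-formula} then holds on the half-disk $\{|x|<b,\ \Re x>0\}$. Since $p>4$, this half-disk contains the points $x=te^{2\pi i/p}$ with $0<t<b$, and $x^p=t^p$ at these points. Let $t$ increase to $b$. The left side and $\bE[x/(K-x)]$ remain bounded. The last expectation increases to $\bE[b^p/(K^p-b^p)]$, which is infinite because $h_K(b)>0$. This is a contradiction.
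\end{proof}

\section{The Thorin Property up to the Critical Index}\label{sec:GGC}
In Sections \ref{sec:connection} and \ref{sec:monotone} we assume $3/4<\alpha\le4/5$. Thus $1/5\le\beta<1/4$ and $3<p\le4$. We put
\[
\gamma=2\pi\beta\in[2\pi/5,\pi/2),\qquad \omega=e^{i\gamma}.
\]

\subsection{A connection formula for the boundary values}\label{sec:connection}
Define the entire function
\begin{equation}\label{eqn:A}
A(\zeta)=\sum_{n\ge1}\frac{\Gamma(n\beta)}{n!}\zeta^n=\frac1\beta\int_0^\infty e^{-t^{1/\beta}}\big(e^{\zeta t}-1\big)\frac{dt}{t}.
\end{equation}
By (K4) and the reflection formula for the gamma function,
\begin{equation}\label{eqn:L-A}
L_K(\lambda)=1-\frac{A(\lambda^\alpha e^{i\pi\alpha})-A(\lambda^\alpha e^{-i\pi\alpha})}{2\pi i}.
\end{equation}
For $r>0$, put $z=r^\alpha$ and write $L_K(re^{-i\pi})=P(z)+iQ(z)$ with $P,Q$ real. Since $e^{-2\pi i\alpha}=\omega$,
\[
P(z)=1+\frac{\Im A(z\omega)}{2\pi},\qquad
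Q(z)=\frac{A(z)-\Re A(z\omega)}{2\pi}=\frac1{2\pi}\sum_{n\ge1}(1-\cos n\gamma)\frac{\Gamma(n\beta)}{n!}z^n>0.
\]
As in \cite{HSW}, the GGC property of $K$ will follow from the monotonicity of $\arg(P+iQ)$. In the present range $\Re\omega>0$, so the integral \eqref{eqn:A} for $A(z\omega)$ involves exponentially large cancellations. The next formula removes them.

\begin{proposition}\label{pro:connection}
Let $\theta=2\pi/p-\pi\in[-\pi/2,-\pi/3)$. Then $P=P_0+P_1$, where
\[
P_0(z)=2-\Re L_K(re^{i\theta})\ge1,\qquad P_1(z)=\frac{\Im A(z\omega^2)}{2\pi}.
\]
\end{proposition}

\begin{proof}
For $\lambda=re^{i\theta}$ we have $\lambda^\alpha e^{i\pi\alpha}=z\omega$ and $\lambda^\alpha e^{-i\pi\alpha}=z\omega^2$. So \eqref{eqn:L-A} gives
\[
A(z\omega)=A(z\omega^2)+2\pi i\big(1-L_K(\lambda)\big).
\]
Take imaginary parts. Finally, $|L_K(\lambda)|\le1$ because $\Re\lambda\ge0$.
\end{proof}

\subsection{Monotonicity of the argument}\label{sec:monotone}
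Let $\nu(z)=zQ'(z)/Q(z)$. We compare the logarithmic derivatives of $P_0$ and $P_1$ with $\nu$.

\begin{lemma}\label{lem:nu}
For all $z>0$, we have $\nu(z)\ge1+0.26\,z$.
\end{lemma}

The proof is given in Appendix \ref{app:nu}.

\begin{lemma}\label{lem:P1}
For all $z>0$, we have $P_1\ge0$ and $zP_1'\le P_1$.
\end{lemma}

\begin{proof}
Since $2\gamma\in[4\pi/5,\pi)$, the number $k=-\cot2\gamma$ is larger than $1$. Put
\[
G(y)=e^{-ky}\sin y,\qquad H(y)=\int_0^yG(s)\frac{ds}{s},\qquad V(y)=\exp\Big(-\big(\frac{y}{z\sin2\gamma}\big)^{1/\beta}\Big).
\]
Substitute $y=zt\sin2\gamma$ in \eqref{eqn:A} and in its derivative, and integrate by parts. This gives
\[
P_1=\frac1{2\pi\beta}\int_0^\infty H(y)\,|V'(y)|\,dy,\qquad zP_1'=\frac1{2\pi\beta}\int_0^\infty G(y)\,|V'(y)|\,dy .
\]
It suffices to show that $H\ge\max(G,0)$. We have $H>0$ because $e^{-ks}/s$ is decreasing. On $(0,\pi]$ the function $G(s)/s$ is decreasing, so $H\ge G$ there. On $[\pi,2\pi]$ we have $G\le0$. For $y\ge2\pi$,
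\[
H(y)\ge\arctan\frac1k-e^{-2\pi k}\ge\frac{\pi}{4k}-e^{-2\pi k}>e^{-2\pi k}\ge G(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:P0}
For all $z>0$, we have $zP_0'\le\nu P_0$.
\end{lemma}

\begin{proof}
Put $v=br/\alpha$, so that $z=\beta^{-\beta}v^\alpha$. Since $\beta^{-\beta}\ge5^{1/5}>1.379$, Lemma \ref{lem:nu} gives
\begin{equation}\label{eqn:nu-v}
\nu\ge1+0.358\,v^\alpha .
\end{equation}
As $P_0>0$, it suffices to find for each $z$ a number $N\in(0,\nu]$ with $zP_0'\le NP_0$.

By (K3), there is a positive variable $Y$ with $L_K(\lambda)=e^{-b\lambda}\,\bE(1+\lambda Y)^{-1}$. Let $\lambda=re^{i\theta}$. Then
\[
NP_0-zP_0'=2N-\Re\Big(e^{-b\lambda}\,\bE\Big[\frac{N+ve^{i\theta}}{1+\lambda Y}+\frac{\lambda Y}{\alpha(1+\lambda Y)^2}\Big]\Big).
\]
Put $c=\cos\theta\ge0$ and $\phi=\arctan(rY)$. Using $|1+\lambda Y|^2\ge1+r^2Y^2$ and $1/\alpha<4/3$, we get
\begin{equation}\label{eqn:key}
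NP_0-zP_0'\ge2N-e^{-\alpha vc}\,\bE\Big[\sqrt{N^2+v^2+2Nvc}\,\cos\phi+\frac43\sin\phi\cos\phi\Big].
\end{equation}
The term $2Nvc$ will be removed by the inequality
\begin{equation}\label{eqn:damping}
e^{-2\alpha vc}(M+2Nvc)\le M\qquad\text{whenever }N\le\alpha M,
\end{equation}
which follows from $1+x\le e^x$.

\smallskip
\emph{Case 1: $v\le5/2$.} Here $v^\alpha\ge(5/2)^{-1/4}v>0.795\,v$. So $N=1+0.28\,v$ is at most $\nu$, by \eqref{eqn:nu-v}. In \eqref{eqn:key}, bound $\sin\phi\cos\phi$ by $\sin\phi$ and apply the Cauchy-Schwarz inequality. Then use \eqref{eqn:damping} with $M=N^2+v^2+16/9\ge8N/3$. We obtain
\[
NP_0-zP_0'\ge2N-\sqrt{N^2+v^2+16/9}.
\]
The right side has the sign of
\[
3N^2-v^2-\frac{16}9=\frac{11}9+1.68\,v-0.7648\,v^2 .
\]
This concave function is positive at $v=0$ and at $v=5/2$, hence in between.

\smallskip
\emph{Case 2: $v\ge5/2$.} Put $w=\sqrt v>1.58$ and $N=\frac12+\frac34w$. The inequality of arithmetic and geometric means gives $\frac12+2^{-3/2}w^{3/2}\ge\frac34w$. Since $0.358>2^{-3/2}$ and $v^\alpha\ge w^{3/2}$, \eqref{eqn:nu-v} shows that $N\le\nu$. By \eqref{eqn:a-lower},
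\[
\bE\frac1{1+rY}=\int_0^1e^{-r(a(u)-b)}du\le\frac1{\sqrt{2\pi\alpha\beta v}}\le\frac1w,
\]
where we used $2\pi\alpha\beta\ge8\pi/25>1$. Since $\cos\phi\le\sqrt2/(1+rY)$, it follows that $\bE\cos\phi\le\sqrt2/w$. In \eqref{eqn:key}, use $\sin\phi\cos\phi\le1/2$, and \eqref{eqn:damping} with $M=N^2+v^2\ge5N$. We obtain
\[
NP_0-zP_0'\ge\frac13+\frac32w-\sqrt{2w^2+2N^2/w^2}.
\]
The right side has the sign of
\[
\frac{w^2}4+w+\frac19-2\Big(\frac34+\frac1{2w}\Big)^2 .
\]
This function is increasing in $w$, and at $w=1.58$ it exceeds $2.31-2.28>0$.
\end{proof}

\begin{proposition}\label{pro:sufficient}
If $3/4<\alpha\le4/5$, then $K_\alpha$ is a GGC.
\end{proposition}

\begin{proof}
By Proposition \ref{pro:connection} and Lemmas \ref{lem:nu}--\ref{lem:P0}, we have $P>0$ and $zP'\le\nu P$. So $Q/P$ is nondecreasing. By (K3), $S(\lambda)=e^{b\lambda}L_K(\lambda)$ is a Stieltjes function. The function attached to it in (T2) is
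\[
\eta(r)=\frac1\pi\arctan\frac{Q(r^\alpha)}{P(r^\alpha)} .
\]
It is nondecreasing and vanishes at $0$. Integration by parts gives
\[
-\frac{L_K'(\lambda)}{L_K(\lambda)}=b+\int_0^\infty\frac{d\eta(t)}{\lambda+t}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The implication (i)$\Rightarrow$(ii) is established in the proof of \cite[Theorem 2]{HSW} for $\alpha\le3/4$, and is Proposition \ref{pro:sufficient} otherwise. The implication (ii)$\Rightarrow$(iii) follows from (K2) and (T4), as observed in \cite{HSW}.

By Proposition \ref{pro:continuation}, as $\lambda\to\infty$ the Laplace transforms of $K-b$ and $X-b$ are asymptotic to positive multiples of $\lambda^{-1/2}$ and $\lambda^{-3/2}$, respectively. So (T3) gives (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(v). Each of (iv) and (v) implies (i), by Proposition \ref{pro:necessary}. \qed

\section{Two-Sided Free Stable Laws}\label{sec:two-sided}

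\subsection{The logarithmic derivative of the Laplace transform}
Let $\alpha\in(0,1)$, and put $\Lambda(\lambda)=-\lambda L_X'(\lambda)/L_X(\lambda)$. The next lemma reflects the whale shape of $f_X$ proved in \cite{HSW}; compare the description of whale-shaped functions in \cite{KS}. We include a direct proof.

\begin{lemma}\label{lem:Lambda}
The function $L_X$ has no zeros in $\bC\setminus(-\infty,0]$. There are $s_0>0$ and a measurable function $\eta_X$ with values in $[0,1]$ such that
\begin{equation}\label{eqn:Lambda}
\Lambda(\lambda)=b\lambda+\frac{\lambda}{\lambda+s_0}+\int_0^\infty\frac{\lambda\,\eta_X(t)}{(\lambda+t)^2}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By (K3), $f_X(b+x)=x\int e^{-xs}\tau(ds)$ for a positive measure $\tau$. Hence
\[
e^{b\lambda}L_X(\lambda)=\int\frac{\tau(ds)}{(\lambda+s)^2},\qquad\int s^{-2}\,\tau(ds)=1 .
\]
By Stieltjes inversion and (K4), the distributional derivative of $\tau$ on $(0,\infty)$ is the continuous function
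\[
m(s)=\frac{e^{-bs}}{\pi}\Im L_X(se^{-i\pi})=\frac{e^{-bs}}{\pi^2}\sum_{n\ge1}\frac{\Gamma(n\beta)\sin^2(\pi n\beta)}{n!\,(1-n\beta)}\,s^{n\alpha},
\]
where a term with $n\beta=1$ is zero. The finiteness of $\int s^{-2}\tau(ds)$ then shows that $\tau$ has density $\int_0^sm$.

The coefficients of the series are nonnegative for $n<1/\beta$ and nonpositive for $n>1/\beta$, and both signs occur. So $m$ changes sign exactly once, from positive to negative, at some $s_0>0$. The density of $\tau$ therefore has a limit at infinity. This limit equals $f_X(b+)$, which is $0$ by Proposition \ref{pro:continuation}. Thus $m$ is integrable and $\int m=0$. Integrating by parts, we find
\[
(\lambda+s_0)\,e^{b\lambda}L_X(\lambda)=(\lambda+s_0)\int_0^\infty\frac{m(s)\,ds}{\lambda+s}=\int_0^\infty\frac{(s_0-s)\,m(s)}{\lambda+s}\,ds .
\]
This is a Stieltjes function, and (T2) completes the proof.
\end{proof}

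On each closed sector $|\arg\lambda|\le\phi<\pi$, we have $\Lambda=O(|\lambda|)$ at infinity by \eqref{eqn:Lambda}, and $\Lambda=O(|\lambda|^\alpha)$ at the origin by (K4). Define
\[
I_\alpha=\{\rho\in(0,1):\ \Im\Lambda(re^{i\pi\rho})\ge0\text{ for all }r>0\}.
\]
This set is closed in $(0,1)$. Since $\Lambda$ is real on $(0,\infty)$, the Phragm\'en-Lindel\"of principle shows that $\rho\in I_\alpha$ implies $(0,\rho]\subset I_\alpha$.

\begin{lemma}\label{lem:criterion}
For $0<\rho<1$, we have $X_{\alpha,\rho}\in\cT$ if and only if $\rho$ and $1-\rho$ belong to $I_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eqn:char}, the characteristic function at $t>0$ is $e^{\kappa_\rho(it)}$, where $\kappa_\rho(w)=\log L_X(we^{-i\pi\rho})$. The derivative
\[
\kappa_\rho'(w)=-\Lambda(we^{-i\pi\rho})/w
\]
is holomorphic in the upper half-plane and continuous up to $\bR\setminus\{0\}$. It is bounded at infinity and is $O(|w|^{\alpha-1})$ at $0$. For $r>0$,
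\[
\Im\kappa_\rho'(r)=\frac{\Im\Lambda(re^{i\pi\rho})}{r},\qquad \Im\kappa_\rho'(-r)=\frac{\Im\Lambda(re^{i\pi(1-\rho)})}{r}.
\]
If $X_{\alpha,\rho}\in\cT$, these boundary values are nonnegative. Conversely, if they are nonnegative, then $\Im\kappa_\rho'\ge0$ in the upper half-plane by the Phragm\'en-Lindel\"of principle. The Nevanlinna measure of $\kappa_\rho'$ is $\pi^{-1}\Im\kappa_\rho'(s)\,ds$, and it integrates $\log(1+s^{-2})$. Integrating the Nevanlinna representation gives \eqref{eqn:Thorin}.
\end{proof}

\begin{lemma}\label{lem:two-thirds}
If $4/5<\alpha<1$, then $2/3\in I_\alpha$.
\end{lemma}

\begin{proof}
Let $\lambda=re^{2\pi i/3}$. The imaginary part of $\lambda/(\lambda+t)^2$ has the sign of $t-r$. So \eqref{eqn:Lambda} gives
\[
\Im\Lambda(\lambda)\ge b\Im\lambda+\Im\int_0^r\frac{\lambda\,dt}{(\lambda+t)^2}=\frac{\sqrt3}{2}(br-1).
\]
It remains to treat $br<1$. In this case $\zeta=\lambda^\alpha$ satisfies
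\[
|\zeta|<\alpha^{-\alpha}\beta^{-\beta}<1.65,\qquad \frac\pi2<\arg\zeta<\frac{2\pi}3 .
\]
Put $c_n=1/\Gamma(2-n\beta)$ and $S_j=\sum_{n\ge0}c_{n+j}(-\zeta)^n/n!$ for $j=0,1$. By (K4), $\Lambda=\alpha\zeta S_1/S_0$.

Recall that $\beta<1/5$. We have $c_{n+j}\in[1,1.13]$ for $n\le4$, and $c_{n+j}\in[0,1.13]$ for $n\le9$. For $n\ge10$ we have $|c_{n+j}|\le(n!)^{1/5}$. This is clear if $y=(n+j)\beta\le2$. If $y>2$, the reflection formula and the log-convexity of $\Gamma$ give $|c_{n+j}|\le\Gamma(y-1)\le(n!)^{(y-2)/n}$, and $(y-2)/n<1/5$. Therefore
\begin{align*}
\big|S_j-1.065\,e^{-\zeta}\big|
&\le0.065\sum_{n\le4}\frac{1.65^n}{n!}+1.065\sum_{n\ge5}\frac{1.65^n}{n!}+\sum_{n\ge10}\frac{1.65^n}{(n!)^{4/5}}\\
&<0.330+0.148+0.002<\frac{1.065}{2}.
\end{align*}
Since $|e^{-\zeta}|>1$, the arguments of $S_0$ and $S_1$ are both within $\pi/6$ of that of $e^{-\zeta}$. So $\arg\Lambda$ is within $\pi/3$ of $\arg\zeta$, and $\Im\Lambda>0$.
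\end{proof}

\subsection{Proof of Theorem \ref{thm:two-sided}}
(a) By Theorem \ref{thm:main}, $\Lambda(\lambda)/\lambda$ is a Stieltjes function. Hence $\Im\Lambda\ge0$ in the upper half-plane, and Lemma \ref{lem:criterion} applies to every $\rho\in(0,1)$. For $\rho\in\{0,1\}$ the variable is $\pm X$.

(b) Let $\rho_*=\sup I_\alpha$. By Lemma \ref{lem:two-thirds}, $\rho_*\ge2/3$. The function $\kappa_\rho$ is also defined in the upper half-plane for $\rho=1$, and
\[
\kappa_1'(w)=-\frac{L_X'}{L_X}(we^{-i\pi}).
\]
By Theorem \ref{thm:main} and (T1), $\Im\kappa_1'$ is negative at some point of the upper half-plane. Thus $\pm X\notin\cT$. By continuity, $\Im\kappa_\rho'$ is negative at the same point for all $\rho$ close to $1$. So $\rho_*<1$ and $I_\alpha=(0,\rho_*]$. The assertion follows from Lemma \ref{lem:criterion}.

(c) For $\alpha>1$ the function $W_2$ has a positive zero $\zeta_0$; see the proof of \cite[Theorem 1(b)]{HSW}. By \eqref{eqn:char}, the holomorphic extension of the characteristic function vanishes at $t=\zeta_0^{1/\alpha}e^{i\pi(\rho-1/2)}$. Since $0<\rho<1$, this point has $\Re t>0$. This is incompatible with \eqref{eqn:Thorin}. \qed

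\subsection{Proof of Corollary \ref{cor:bell}}
For $\alpha<1$ and $0<\rho<1$, (K2) shows that $f_{\alpha,\rho}$ is a mixture of Cauchy densities whose scales are bounded below. So it is smooth, and (a) follows from Theorem \ref{thm:two-sided} and (B1). Part (b) follows from (B1), (B2) and the zero found in the proof of Theorem \ref{thm:two-sided}(c).

For (c), take $\rho=\beta/2$. The Voiculescu transform of $(X_{\alpha,\rho}+1)/\beta+\log\beta$ is
\[
\frac{1-e^{i\pi\alpha\beta/2}(\beta z)^\beta}{\beta}+\log\beta .
\]
As $\alpha\uparrow1$, it converges locally uniformly to $-\log z-i\pi/2$, and it is $o(z)$ at infinity uniformly in $\alpha$. By the continuity theorem of \cite{BV}, these variables converge in law to the free $1$-stable law with this transform. By \cite[Theorem 3]{HSW}, the L\'evy density of the limit at $-y$, $y>0$, is
\[
\frac{3}{2y^2}-\frac{e^{-2y}}{y(1-e^{-y})}=\int_0^\infty e^{-ys}\varphi(s)\,ds,\qquad \varphi(s)=\frac32s-\#\{n\in\mathbb{Z}:2\le n\le s\}.
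\]
At $s=3$, $\varphi$ jumps from $7/2$ down to $5/2$. So $\varphi-3$ changes sign more than once, and by (B2) the limit is not weakly bell-shaped. Hence $f_{\alpha,\beta/2}$ is not bell-shaped for $\alpha$ close to $1$.

The last assertion follows from (a), (b) and the bell shape of the Cauchy density. \qed

\appendix

\section{Proof of Lemma \ref{lem:nu}}\label{app:nu}
Recall that $1/5\le\beta<1/4$ and $\gamma=2\pi\beta$. Put $e_n=1-\cos n\gamma\ge0$ and $g_n=\Gamma(1+n\beta)$. Since $\cos\gamma>0$,
\begin{equation}\label{eqn:e}
e_2=2(1+\cos\gamma)\,e_1\ge2e_1,\qquad e_3=(1+2\cos\gamma)^2e_1\ge e_1 .
\end{equation}
The gamma function is convex on $(0,\infty)$, with minimum $0.8856\ldots$ near $1.46$. Moreover $\Gamma(1.2)=0.9181\ldots$, $\Gamma(1.4)=0.8872\ldots$ and $\Gamma(1.5)=0.8862\ldots$. Hence
\begin{equation}\label{eqn:g}
g_1<0.919,\qquad 0.885<g_2<0.888,\qquad g_3>0.885 .
\end{equation}
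We first estimate the function
\[
R(s)=\sum_{n\ge1}e_n\frac{s^n}{n!}=e^s-e^{s\cos\gamma}\cos(s\sin\gamma).
\]

\begin{lemma}\label{lem:R}
For all $s>0$,
\[
\frac{sR'(s)}{R(s)}\ge1+\frac{s}{1+s}\qquad\text{and}\qquad\frac{sR'(s)}{R(s)}\ge1+0.45\,s .
\]
\end{lemma}

\begin{proof}
If $N\le2$, all terms with $n\ge2$ in $sR'-NR=\sum_n(n-N)e_ns^n/n!$ are nonnegative. For $N=1+s/(1+s)$, the sum of the first two terms is nonnegative by \eqref{eqn:e}. This proves the first inequality. For $N=1+0.45\,s$ and $s\le2$, the sum of the first three terms is at least
\[
e_1s^2\Big(0.55-\frac{7}{60}s-0.075\,s^2\Big)>0 .
\]

Now let $s\ge2$. Put $y=s\sin\gamma$ and $k=\tan(\gamma/2)>0.72$. Then $R=e^s(1-e^{-ky}\cos y)$, and
\[
\frac{R'}{R}=1+\frac{2\sin(\gamma/2)\,e^{-ky}\sin(y+\gamma/2)}{1-e^{-ky}\cos y}.
\]
If $s\le3\pi/4$, then $y+\gamma/2\le\pi$, so $R'/R\ge1>1/s+0.45$.

If $s\ge3\pi/4$, then $y>\pi/2$, so the denominator is at least $1-e^{-3\pi k/2}>0.96$. The numerator attains its minimum over $y>0$ at $y=3\pi/2-\gamma>\pi$. Its value there is $-e^{-ky}\sin\gamma>-e^{-\pi k}>-0.11$. Therefore
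\[
\frac{R'}{R}>1-\frac{0.11}{0.96}>0.88>\frac{4}{3\pi}+0.45\ge\frac1s+0.45 .\qedhere
\]
\end{proof}

We now prove Lemma \ref{lem:nu}. Write $Q=\sum_nq_nz^n$, where $q_n=e_ng_n/(2\pi\beta\,n\cdot n!)$. By \eqref{eqn:e} and \eqref{eqn:g}, $q_2\ge0.48\,q_1$ and $q_3\ge0.05\,q_1$.

Suppose first that $z\le3$. Then $N=1+0.26\,z<2$, and keeping three terms gives
\[
zQ'-NQ=\sum_{n\ge1}(n-N)q_nz^n\ge q_1z^2\big(0.22-0.0248\,z-0.013\,z^2\big)>0 .
\]

Suppose now that $z\ge3$. By \eqref{eqn:A},
\[
Q(z)=\frac1{2\pi\beta}\int_0^\infty e^{-t^{1/\beta}}R(zt)\frac{dt}{t}.
\]
Let $\langle\,\cdot\,\rangle$ denote the average with respect to the probability measure proportional to this integrand. The second inequality of Lemma \ref{lem:R} gives
\[
\nu(z)=\Big\langle\frac{zt\,R'(zt)}{R(zt)}\Big\rangle\ge1+0.45\,z\,\langle t\rangle .
\]
The first inequality says that $R(s)/(s(1+s))$ is nondecreasing. The function $(1+zt)/(1+3t)$ is nondecreasing in $t$ as well. So our measure is $e^{-t^{1/\beta}}(1+3t)\,dt$ multiplied by a nondecreasing function, and this factor can only increase the mean. Since $\int_0^\infty t^{n-1}e^{-t^{1/\beta}}dt=g_n/n$, \eqref{eqn:g} gives
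\[
\langle t\rangle\ge\frac{g_2/2+g_3}{g_1+3g_2/2}>\frac{1.3275}{2.251}>0.58 .
\]
As $0.45\cdot0.58>0.26$, the lemma follows. \qed

\end{document}
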